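# Exact Bounds and Downstream Laws for Polymer Effects on Heat Transport in Laminar Boundary Layer Flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the laminar boundary layer on a slightly heated plate in a solution of finitely extensible polymers, without assuming self-similarity. In the Prandtl limit the polymers act through an explicit effective viscosity. We prove that adding them to a solvent raises the drag and lowers the heat transport for every concentration, Weissenberg number and Prandtl number. Relative to a Newtonian fluid of the same zero-shear viscosity, the plate-averaged effects have the opposite signs. Far downstream, however, the local drag is enhanced by a term of order $\ln x/x$ and the local heat flux is reduced by a term of order $x^{-\lambda}$, where $3/4<\lambda<1$ depends only on the Prandtl number.

---

Small amounts of polymer can strongly reduce turbulent friction [1], and they also change heat transport. In Rayleigh-Bénard convection between smooth plates, the measured Nusselt number falls when polymers are added [2,3]. The mean boundary layer profiles in such cells are close to the Prandtl-Blasius ones [4]. This led Benzi, Ching and Chu [5,6] to study a laminar layer with Oldroyd-B polymers. They represented the polymers by a space-dependent effective viscosity and found drag enhancement together with heat transport reduction.

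For finitely extensible (FENE-P) polymers, Benzi, Ching, Yu and Wang [7] later found that heat transport is reduced at large extensibility and enhanced at small extensibility. Related local similarity solutions and simulations are given in Refs. [8–11]. In these studies the sign of the effect comes from computations at particular parameter values or from a local similarity approximation. That approximation freezes the streamwise coordinate and so discards the upstream history of the layer.

In this Letter we remove the similarity approximation and determine the signs analytically for FENE-P polymers in the Prandtl limit, at any concentration. The upstream history turns out to control the downstream heat flux.

For a Newtonian fluid, the Blasius function $\phi(\xi)$ obeys

$$2\phi'''+\phi\phi''=0,\qquad \phi(0)=\phi'(0)=0,\qquad \phi'(\infty)=1. \tag{1}$$

With $a=\phi''(0)\approx0.332$ and $\Phi=\int_0^\xi\phi$, we have $\phi''=ae^{-\Phi/2}$. The scaled temperature $\theta_0$ satisfies

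$$\theta_0'=-Ne^{-P},\qquad P=\tfrac12{\rm Pr}\,\Phi,\qquad N({\rm Pr})=\Big[\int_0^\infty e^{-P}d\xi\Big]^{-1}. \tag{2}$$

Equation (2) holds for any similarity profile, and gives $N\propto[{\rm Pr}\,\phi''(0)]^{1/3}$ at large Pr. In the model of Ref. [5], enhanced drag therefore means enhanced heat transport once Pr is large. A heat reduction valid for all Pr needs a different mechanism.

Consider a plate of length $L$ in a stream of speed $U$. The solvent viscosity is $\nu$ and the zero-shear viscosity is $\nu_0=\nu+\nu_p$. We write $\gamma=\nu_p/\nu_0$, $\beta=1-\gamma$, ${\rm Re}=UL/\nu_0$ and ${\rm Wi}=\tau U/L$, where $\tau$ is the relaxation time. Pr is based on $\nu_0$. The FENE-P stress is $(\nu_p/\tau)(fR_{ij}-\delta_{ij})$, with $f=(b-3)/(b-{\rm tr}R)$ and extensibility $b$ [12].

We measure $u$ in units of $U$, $x$ in units of $\ell=2\tau^2U^3/(b\nu_0)$, and $y$ in units of $(\nu_0\ell/U)^{1/2}$. With $R_{xx}=bA/2$, $R_{xy}=(b/2)^{1/2}B$ and a dot for $u\partial_x+v\partial_y$, the boundary layer equations are

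$$\begin{aligned}
\dot u&=\beta u_{yy}+\gamma(fB)_y+\gamma\varepsilon(fA-2fR_{yy}/b)_x,\\
\varepsilon(\dot A-2Au_x)&=2Bu_y-fA+2/b,\\
\varepsilon(\dot B-\varepsilon Av_x)&=R_{yy}u_y-fB,\\
\varepsilon(\dot R_{yy}-2\varepsilon Bv_x-2R_{yy}v_y)&=1-fR_{yy},\qquad \varepsilon\dot R_{zz}=1-fR_{zz}.
\end{aligned}\tag{3}$$

The plate ends at $x=W^{-2}$, and

$$\varepsilon=\frac{b}{2\,{\rm Wi\,Re}},\qquad W^2=\frac{2\,{\rm Wi}^2{\rm Re}}{b}. \tag{4}$$

The ratio of the units of $y$ and $x$ is $\varepsilon(2/b)^{1/2}$. At fixed extensibility, the Prandtl limit of a thin layer is therefore the limit $\varepsilon\to0$, and we take it. For the values ${\rm Re}=4900$ and ${\rm Wi}=2.8$ of Ref. [6], $\varepsilon<0.04$ whenever $b\le10^3$.

At $\varepsilon=0$, Eqs. (3) give $f=1+h^2$ with $h=fB=u_y/f$. The shear stress is then a function of $g=u_y$:

$$S(g)=\beta g+\gamma h=g-\gamma h^3,\qquad h+h^3=g. \tag{5}$$

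The effective viscosity is thus $\nu+\nu_p/(1+h^2)$. The signs of the effects are decided by the *tangent* viscosity $m=S'(g)=\beta+\gamma/(1+3h^2)$. It decreases from $1$ to $\beta$ as $g$ grows, and

$$m\ge1-3\gamma g^2,\qquad -g\,m'(g)\le c\min(g^2,1). \tag{6}$$

Throughout, $c$ denotes positive constants that may depend on $\gamma$ and Pr.

We use the stream function $\psi$ in place of $y$ and put $w=u^2$, so that $g=w_\psi/2$. With $\kappa=1/{\rm Pr}$,

$$u_x=\partial_\psi S(g),\qquad\text{that is,}\qquad w_x=\sqrt w\,m(g)\,w_{\psi\psi}, \tag{7}$$

$$\theta_x=\kappa(u\theta_\psi)_\psi. \tag{8}$$

At the wall $(w,\theta)=(0,1)$. At $x=0$ and as $\psi\to\infty$, $(w,\theta)=(1,0)$. Solutions are classical and continuous except at the leading edge, with $0<w\le1$ off the wall. As usual, we take the solution of the linear problem (8) to have a continuous wall flux. By the maximum principle it decreases strictly with $\psi$ and decays faster than any power.

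The total drag and heat transfer up to $x$ are

$$D(x)=\int_0^\infty(1-u)\,d\psi,\qquad Q(x)=\int_0^\infty\theta\,d\psi. \tag{9}$$

Subscripts $0$ and $s$ refer to Newtonian fluids of viscosity $\nu_0$ and $\nu$, with the same $U$ and thermal diffusivity. At $x=W^{-2}$, the local ratios of drag coefficients and Nusselt numbers are $\mathcal C=C/C_0=D'/D_0'$ and $\mathcal N={\rm Nu}/{\rm Nu}_0=Q'/Q_0'$. The plate-averaged ratios are $\bar{\mathcal C}=D/D_0$ and $\bar{\mathcal N}=Q/Q_0$. For the solvent the two kinds of ratio coincide, with $\mathcal C_s=\beta^{1/2}$ and $\mathcal N_s=\beta^{-1/2}N(\beta{\rm Pr})/N({\rm Pr})$.

We can now state our two results. Both concern Eqs. (7) and (8) and hold for all $0<\gamma<1$ and ${\rm Pr}>0$.

**(A)** Equation (7) has a unique solution. For every $W>0$,

$$\mathcal C_s<\bar{\mathcal C}<1,\qquad 1<\bar{\mathcal N}<\mathcal N_s<\beta^{-1/6},\qquad \mathcal C\ge\bar{\mathcal C},\qquad \mathcal N\le\bar{\mathcal N}. \tag{10}$$

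As $W$ goes from $0$ to $\infty$, $\bar{\mathcal C}$ falls strictly from $1$ to $\mathcal C_s$ and $\bar{\mathcal N}$ rises strictly from $1$ to $\mathcal N_s$. For a given solvent, the total drag strictly increases and the total heat transfer strictly decreases with $\nu_p$.

**(B)** As $W\to0$,

$$\mathcal C-1\simeq1-\bar{\mathcal C}\simeq\gamma I\,W^2\ln W^{-2},\qquad I=\int_0^\infty\phi'\phi''^3d\xi\approx0.028, \tag{11}$$

$$1-\mathcal N\simeq(2\lambda-1)K\,W^{2\lambda},\qquad \bar{\mathcal N}-1\simeq K\,W^{2\lambda}. \tag{12}$$

Here $\simeq$ means that the ratio tends to one, and $K=K(\gamma,{\rm Pr})>0$. The exponent satisfies $3/4<\lambda<1$. It is the lowest eigenvalue of

$$L_0Y\equiv\frac{\kappa Y''+\phi Y'/2}{\phi'}=-\lambda Y,\qquad Y(0)=0, \tag{13}$$

with Gaussian decay at infinity.

Several of our tools are classical. Comparison arguments in the variables $(x,\psi)$ go back to Oleinik and Serrin [13,14]. Moments in $\psi$ and the mode that shifts the origin were used by Jia, Lei and Yuan [15] to obtain the sharp Newtonian convergence rate. Stewartson [16] recognized that this mode can generate logarithms, and the eigenproblems about Blasius flow are due to Libby and Fox [17].

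We begin the proof of (A) with a comparison principle. Let $w_1$ be a supersolution and $w_2$ a subsolution of Eq. (7), with one of them concave in $\psi$. If $w_1\ge w_2$ on the boundary, then $w_1\ge w_2$ everywhere.

To see this, suppose that $w_1-w_2+\sigma(1+x)$, with $\sigma>0$, has a first zero. There $w_1<w_2$, the values of $g$ agree, and $w_{2\psi\psi}\le\min(0,w_{1\psi\psi})$. Hence $\sqrt{w_1}\,w_{1\psi\psi}\ge\sqrt{w_2}\,w_{2\psi\psi}$, so $(w_1-w_2)_x\ge0$. But a first zero requires $(w_1-w_2)_x\le-\sigma$. The discontinuity at the leading edge is handled by using $w_2(x+x_0,\psi)$ and letting $x_0\to0$.

Define $F(\eta)=\phi'(\xi)^2$, where $\eta=\phi(\xi)$. This function is concave, with $F'(0)=2a$ and $\sqrt F F''+\eta F'/2=0$. For constant $m$, the solution of Eq. (7) is $F(\psi/\sqrt{mx})$.

For general $m$, first solve Eq. (7) on $0<\psi<n$ with boundary values $1/n$ and $1$. Take a smooth concave inflow profile that is linear near the wall and equals $1$ for $\psi\ge1/n$. This is a uniformly parabolic problem in divergence form with compatible data, so it has a smooth solution [18]. The derivative $w_x$ obeys a linear parabolic equation with nonpositive data. Thus $w_x\le0$ and $w$ is concave.

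For $x\le n$, comparison places this solution between $F(\psi/\sqrt{x+4a^2/n^2})$ and $F(\psi/\sqrt{\beta x})+o(1)$. Concavity gives $0\le w_\psi\le1/\psi$, and $g$ obeys $g_x=(umg_\psi)_\psi$. Interior Hölder and Schauder estimates [18] then allow us to let $n\to\infty$. We obtain a concave solution with

$$F(\psi/\sqrt x)\le w\le F(\psi/\sqrt{\beta x}),\qquad 0<g\le a/\sqrt{\beta x}. \tag{14}$$

It is unique by comparison, and the strong maximum principle gives $w_{\psi\psi}<0$. This construction works for any smooth $m$ bounded between positive constants.

Now take two fluids with $m_1(g)<m_2(g)$ for $g>0$. By concavity, $w_2$ is a strict subsolution of the equation for $w_1$. Hence $u_1>u_2$ and $D_1<D_2$.

To compare the heat transfer we introduce $\Theta=\int_\psi^\infty\theta\,d\psi$. It satisfies

$$\Theta_x=\kappa u\,\Theta_{\psi\psi},\qquad \Theta_\psi(x,0)=-1,\qquad \Theta_{\psi\psi}>0,\qquad \Theta(x,0)=Q. \tag{15}$$

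The difference $\Delta=\Theta_1-\Theta_2$ obeys $\Delta_x>\kappa u_1\Delta_{\psi\psi}$, with $\Delta_\psi=0$ at the wall. The function $\Delta+\sigma e^{2\kappa x-\psi}$ cannot have a negative minimum at the wall or in the interior. So $\Delta\ge0$, with strict inequality in the interior.

Near a wall point $x_0$ we have $u_1\ge c\sqrt\psi$. Therefore $\psi+\psi^{3/2}-\sigma(x_0-x)$ is a subsolution for small $\sigma$, and a small multiple of it lies below $\Delta$ on a thin rectangle ending at $x_0$. This gives $\Delta(x_0,\psi)\ge c\psi$. Since $\Delta_\psi(x_0,0)=0$, we must have $\Delta(x_0,0)>0$, that is, $Q_1>Q_2$.

*A larger tangent viscosity thus gives more total drag and less total heat transfer, at every Pr.* We also record a tail bound. Comparison with $u\equiv1$ gives $\Theta\le c\sqrt x\,\eta^{-2}e^{-\eta^2/4\kappa}$, where from now on $\eta=\psi/\sqrt x=\phi(\xi)$. Since $\theta$ is monotone and $\Phi-\eta^2/2$ is bounded,

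$$\theta\le c\,e^{-P}\quad\text{for all }x. \tag{16}$$

Because $\beta<m<1$, the averaged ratios lie strictly between their Newtonian values. The dimensional tangent viscosity $\nu+\nu_p/(1+3h^2)$ increases with $\nu_p$, which gives the dependence on concentration.

For $k>1$, the function $w(k^2x,k\psi)$ solves Eq. (7) with $m(g/k)>m(g)$ in place of $m$. Hence

$$w(k^2x,k\psi)<w(x,\psi), \tag{17}$$

and $D/\sqrt x$ strictly increases while $Q/\sqrt x$ strictly decreases. This is the monotonicity in $W$. Differentiating gives $\mathcal C\ge\bar{\mathcal C}$ and $\mathcal N\le\bar{\mathcal N}$.

Since $\Phi'''=\phi''$ decreases, so does $\Phi/\xi^3$. Rescaling $\xi$ by ${\rm Pr}^{-1/3}$ in Eq. (2) then shows that $N/{\rm Pr}^{1/3}$ increases with Pr. Thus $\mathcal N_s<\beta^{-1/6}$.

For the limits we use the moment $M=\int_0^\infty\psi(1-u)\,d\psi$. Equation (7) and $\int g\,d\psi=1/2$ give the exact balance

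$$M'=\int_0^\infty S\,d\psi=\frac\beta2+\gamma\int_0^\infty h\,d\psi=\frac12-\gamma\int_0^\infty h^3d\psi. \tag{18}$$

Use $h\le g^{1/3}$ and Hölder's inequality for $\eta<\eta_1$, and $h\le g$ for $\eta>\eta_1$. Then $\int h\,d\psi\le(\eta_1\sqrt x)^{2/3}+1-F(\eta_1)$ for every $\eta_1$. So $M/x$ tends to the solvent value $\beta/2$ as $x\to0$. By Eqs. (14) and (17), the profile $u(x,\eta)$ then increases to $u_s(\eta)$, and $\bar{\mathcal C}\to\mathcal C_s$.

For $x<x_0$, Eq. (17) bounds $Q$ from below by the heat transfer of the self-similar field $u(x_0,\eta)$. That is

$$2\kappa\sqrt x\,\Big[\int_0^\infty u^{-1}\exp\Big(-\int_0^\eta\frac{s\,ds}{2\kappa u}\Big)d\eta\Big]^{-1},$$

which tends to $Q_s$ as $x_0\to0$. Hence $\bar{\mathcal N}\to\mathcal N_s$. The limits as $W\to0$ follow from (B), to which we now turn.

We first show how close the downstream flow is to the Blasius flow. Put $t=\ln x$, $\delta=t/x$ and $u_0=\phi'(\xi)$, so that $u_0\partial_\eta=\partial_\xi$. The $O(\delta)$ estimates below hold for large $x$, uniformly in $\eta$.

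Let $X'=m(a/\sqrt X)$ with $X(0)=0$. The shear of $F(\psi/\sqrt X)$ is at most $a/\sqrt X$, so this function is a supersolution. Equation (6) gives $x-X\le c\ln x$. By concavity of $F$,

$$0\le w-F(\eta)\le c\,\delta\,\eta F'(\eta). \tag{19}$$

We also need to control derivatives. Equations (6) and (14) give $m(g/k)\le[1+c(k-1)/(1+x)]\,m(g)$. Therefore $w(x+c(k-1)\ln(1+x),\psi)$ is a subsolution of the equation for $w(k^2x,k\psi)$, and lies below it. Differentiating this inequality and Eq. (17) at $k=1$, we find

$$c\ln(1+x)\,w_x\le2xw_x+\psi w_\psi\le0. \tag{20}$$

Thus $-2xw_x=[1+O(\delta)]\psi w_\psi$.

Insert this in Eq. (7), and write $G=\sqrt x\,g=w_\eta/2$ and $G_0=\phi''$. We get $\partial_\xi\ln(G/G_0)=O(\delta)\phi$. The ratio $w/F$ is a weighted average of $G/G_0$ over $(0,\eta)$. Hence $r=u/u_0-1$ satisfies

$$\partial_\eta\ln(1+r)=\frac Gw-\frac{G_0}F=\frac{G_0}{F}\big(e^{O(\delta)\Phi}-1\big).$$

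Together with Eq. (19), this gives

$$|r|+|r_\eta|/\phi'\le c\,\delta\,e^{-\Phi/5}. \tag{21}$$

In addition, $G\le ce^{-\Phi/4}$ and $G\to G_0$ pointwise.

Both downstream laws rest on the following fact. Let $\rho$ and $p$ be positive smooth functions on $(0,\infty)$, with $\rho$ integrable and $1/p$ nonintegrable at both ends. Then every bounded solution of

$$\rho z_t=(pz_\eta)_\eta,\qquad-\infty<t<\infty, \tag{22}$$

is constant.

Indeed, the condition on $p$ provides cutoffs $\zeta\to1$ with $\int p\zeta_\eta^2\to0$. Testing with $\zeta^2z$ shows that $\int\rho z^2$ is nonincreasing and that $\iint pz_\eta^2$ is finite. Testing with $\zeta$ shows that $\int\rho z$ is conserved. Along some sequence $t\to-\infty$ we have $\int pz_\eta^2\to0$, so the variance of $z$ with weight $\rho$ tends to zero. As the variance cannot increase, it vanishes identically.

It follows that a bounded function tends to a constant if $\int\rho z$ converges and its time translates accumulate only on solutions of Eq. (22).

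For the drag we take $z=\tilde w/(\delta\eta F')$ with $\tilde w=w-F$. It is bounded by Eq. (19), and

$$\tilde w_t=um\,\tilde w_{\eta\eta}+\tfrac12\eta\tilde w_\eta+(um-u_0)F''.$$

Here $um-u_0=\tilde w/(u+u_0)+O(1/x)$, with $1/x=o(\delta)$, and $\delta_t/\delta\to-1$. By interior estimates, the translates of $z$ accumulate on solutions of the linearized equation. The shift mode $\eta F'/x$ solves that equation, and dividing by it gives Eq. (22) with $p=\eta^2F'$ and $\rho=p/u_0$. Also $\int\rho\,d\eta=4M_0/x=2$.

Since $x\int h^3d\psi\to\int G_0^3\,d\eta=I$, Eq. (18) gives $M_0-M\simeq\gamma It$. On the other hand,

$$M_0-M=x\int\eta(u-u_0)\,d\eta=\frac t2[1+O(\delta)]\int\rho z\,d\eta.$$

Therefore $z\to\gamma I$ for each $\eta>0$. Dominated convergence yields

$$D_0-D\simeq\gamma I\delta\sqrt x\int\eta\,\partial_\eta u_0\,d\eta=\gamma I\delta D_0.$$

Next, $r/\delta\to\gamma I\eta F'/(2F)$, and Eq. (21) gives $|r(t,\eta)-r(t,0)|\le c\delta\eta^{3/2}$. Letting $\eta\to0$ after $t\to\infty$, we find $r(t,0)\simeq\gamma I\delta/2$. Since $\mathcal C=[1+r(t,0)]^2+O(1/x)$, Eq. (11) follows.

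For the heat transport we need the lowest mode of the Sturm-Liouville problem (13). Write it as $Y=\chi e^{-P}$. It is positive, with $\chi'(0)>0$ and $\chi\propto\xi^{2\lambda-1}$ at infinity, and

$$(e^{-P}\chi')'=-(\lambda-\tfrac12)\,{\rm Pr}\,\phi'\chi e^{-P}. \tag{23}$$

Multiplying by $\phi^\alpha$, with $\alpha=1$ or $1/2$, and integrating by parts gives

$$\int Y\,(\phi^\alpha)''\,d\xi={\rm Pr}\Big(\frac{1+\alpha}2-\lambda\Big)\int Y\phi'\phi^\alpha\,d\xi.$$

Since $\phi''>0$, the choice $\alpha=1$ gives $\lambda<1$. The function $(\sqrt\phi)''$ has the sign of $2\phi\phi''-\phi'^2$, which vanishes at the wall and has derivative $2\phi\phi'''<0$. So $\alpha=1/2$ gives $\lambda>3/4$. Equation (23) then shows that $e^{-P}\chi'$ decreases to zero, and hence $\chi'>0$.

In the variables $(t,\eta)$, Eq. (8) reads $\mathcal P\theta=0$, where

$$\mathcal P\theta=\theta_t-L_0\theta-\kappa\big(r_\eta\theta_\xi+r\,\theta_{\xi\xi}/\phi'\big). \tag{24}$$

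Let $\vartheta=\theta-\theta_0$. Equation (21) gives $\mathcal P\vartheta=O(\delta)Y$ and $\mathcal P(x^{-\lambda}Y)=O(\delta)x^{-\lambda}Y$. At a fixed large $t$ we have $|\vartheta|\le cY$, by Eq. (16) and the finite wall flux.

The functions $\pm\Lambda(t)x^{-\lambda}Y$ are therefore barriers for $\vartheta$ if $\Lambda'=c\delta(\Lambda+e^{\lambda t})$ and $\Lambda$ starts large enough. Because $\lambda<1$, $\Lambda$ stays bounded, and so does $Z=x^\lambda\vartheta/Y$. The translates of $Z$ accumulate on solutions of Eq. (22), now with $\rho=\chi Y$ and $p=\kappa u_0\chi Y$.

The sign of the effect comes from $J=\int\rho Z\,d\eta=x^\lambda\int\chi\vartheta\,d\eta$. We use $\vartheta_t=L_0\vartheta+\kappa[(u-u_0)\theta_\eta]_\eta$ and Eq. (23). Boundary terms vanish because $\chi=\vartheta=0$ at the wall, and we obtain

$$\frac{dJ}{dt}=-\kappa x^\lambda\int_0^\infty(u-u_0)\,\theta_\eta\,\chi_\eta\,d\eta>0. \tag{25}$$

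This holds along the whole plate, since $u>u_0$, $\theta_\eta<0$ and $\chi_\eta>0$. By Eq. (16), $J\to0$ at the leading edge. Being increasing and bounded, $J$ has a positive limit, and so $Z\to Z_\infty>0$. With $Q_0=2\kappa N\sqrt x$, dominated convergence gives the averaged law in Eq. (12), with

$$K=\frac{Z_\infty}{2\kappa N}\int_0^\infty Y\,d\eta>0.$$

For the local law, the convergence must be carried to the wall. Fix a small $\xi_1$ and let $H=2\xi_1^3\xi-\xi^4$. On $[0,\xi_1]$ we have $\xi_1^3\xi\le H\le2\xi_1^3\xi$ and $-L_0H\ge11\kappa\xi/a$. Given $\sigma>0$, define

$$\vartheta_+=x^{-\lambda}\big[(Z_\infty+\sigma)Y+(\sigma+n_0e^{t_0-t})H\big].$$

For $t\ge t_0$, with $t_0$ large independently of $n_0\ge0$, we have $\mathcal P\vartheta_+\ge c\sigma x^{-\lambda}\xi\ge\mathcal P\vartheta$. We also have $\vartheta_+\ge\vartheta$ at $\xi=0$ and $\xi=\xi_1$, and a large $n_0$ ensures the same at $t=t_0$. Hence $\vartheta\le\vartheta_+$. Reversing the signs of $\sigma$ and $n_0$ gives a lower barrier.

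Letting $t\to\infty$ and then $\sigma\to0$, we find $x^\lambda\vartheta_\xi(t,0)\to Z_\infty Y'(0)$. Integrating Eq. (13) gives $\kappa Y'(0)=(\lambda-\tfrac12)\int Y\,d\eta$. Finally,

$$\mathcal N=[1+r(t,0)]\,[1-\vartheta_\xi(t,0)/N],$$

with $r=o(x^{-\lambda})$. This completes the proof of Eq. (12).

These results give a simple physical picture. Near the leading edge the solution is shear thinned, so it absorbs extra heat and suffers less friction than the zero-shear fluid. The warmer fluid then insulates the plate further downstream. Since $\lambda>1/2$, Eqs. (11) and (12) show that the compensation is exact:

$$\int_0^\infty(Q'-Q_0')\,dx=0,\qquad\int_0^\infty(D'-D_0')\,dx=0. \tag{26}$$

The local heat flux is therefore enhanced at some arbitrarily large values of $W$ and reduced at all small $W$. As $W^2\propto1/b$, this agrees in direction with the transition found numerically in Ref. [7]. The plate average has no such transition.

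The bound (10) also limits what this mechanism can explain. At fixed $U$, the mean heat flux exceeds $(1-\gamma)^{1/6}$ times that of the solvent. For $\gamma=0.2$ the reduction is below $3.7\%$, and a reduction of $10\%$ requires $\nu_0/\nu>1.88$. We have not addressed how the large-scale wind in a convection cell responds to the polymers.

Our proofs do not cover finite $\varepsilon$, and in particular not the Oldroyd-B limit, in which $b\to\infty$ is taken first. For that regime we offer only a formal expansion. Far downstream, and for $b\gg1$, Eqs. (3) give $fA\approx2u_y^2$ and $fB\approx u_y-u_y^3+\varepsilon(2u_yv_y-\dot{u_y})$. Evaluated on the Blasius flow, the new terms add

$$\gamma\varepsilon\int\big(2uu_yv_y-u\,\dot{u_y}-2vu_y^2\big)\,dy=\frac{\gamma\varepsilon a^2}{2x}$$

to Eq. (18). This replaces $I$ by $I-\varepsilon a^2/2$ in Eq. (11). It suggests that the downstream drag enhancement persists up to $\varepsilon\approx0.5$ and reverses beyond.

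In summary, for finitely extensible polymers in the Prandtl limit we have established the following:

1. Adding polymers to a solvent increases the drag and decreases the heat transport, both locally and on average, for all concentrations and all Weissenberg and Prandtl numbers.
2. Relative to the zero-shear fluid, the averaged drag is always reduced and the averaged heat transport always enhanced. Both vary monotonically between sharp Newtonian limits.
3. Far downstream, local drag enhancement and local heat reduction coexist at every Prandtl number. They follow the nonanalytic laws (11) and (12), which are set by the upstream history of the layer.
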